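\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}

\title{A short proof of existence for the nonlocal isoperimetric problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cesaroni and Novaga proved that the relaxed isoperimetric problem for a nonlocal perimeter with integrable kernel has a compactly supported minimizer of every mass. They also showed that the minimizer is a set if the kernel peaks at the origin. We give a short elementary proof. We optimize the energy per unit mass, take one weak limit, and recover any lost mass by taking the maximum of the limit and a translate of it. The same method gives bounded isoperimetric sets of every volume for non-integrable kernels, a case they left open.
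\end{abstract}

\maketitle

\section{Introduction}

Let $K:\R^N\to[0,\infty)$ be measurable, even and not a.e.\ zero, with
\begin{equation}\label{int}
\int K(z)\min(|z|,1)\,dz<\infty .
\end{equation}
For measurable $f:\R^N\to[0,1]$ and $E\subset\R^N$ put
\[
P_K(f)=\iint f(x)\bigl(1-f(y)\bigr)K(x-y)\,dx\,dy,\qquad \Per_K(E)=P_K(\one_E).
\]
Fix $m>0$. The isoperimetric problem is to minimize $\Per_K(E)$ subject to $|E|=m$. The relaxed problem is to minimize $P_K$ over
\[
\mathcal A_m=\Bigl\{f:\ 0\le f\le 1,\ \int f=m\Bigr\}.
\]
If a relaxed minimizer has the form $\one_E$, then $E$ solves the isoperimetric problem.

Let $B_r$ be the ball of radius $r$ about $0$. Put $\rho_\eps=\one_{B_\eps}/|B_\eps|$ and $\eta_\eps=\rho_\eps*\rho_\eps$, so that $\eta_\eps(z)=|B_\eps\cap(B_\eps+z)|/|B_\eps|^2$. For $K\in L^1$ let $K_\eps=K*\eta_\eps$. The hypothesis of \cite[Theorem 5.7]{CN} then reads:
\begin{equation}\label{pos}
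\text{for a.e.\ $x$ there is $\eps_x>0$ such that } K_\eps(x)<K_\eps(0)\text{ for all }\eps<\eps_x .
\end{equation}
Our main subject is the following theorem of Cesaroni and Novaga \cite[Theorem 5.6, Proposition 5.4, Theorem 5.7]{CN}.

\begin{theorem}\label{main}
Let $K\in L^1(\R^N)$ and $m>0$.
\begin{enumerate}
\item[(a)] $P_K$ has a minimizer in $\mathcal A_m$.
\item[(b)] Every minimizer has compact support.
\item[(c)] If \eqref{pos} holds, every minimizer is the characteristic function of a set. In particular the isoperimetric problem has a solution $E$, and $\one_E$ has compact support.
\end{enumerate}
\end{theorem}

The set in (c) is called a compact set in \cite{CN}. What is proved, there and here, is that $\one_E$ has compact support. Neither proof addresses whether $E$ has a closed representative.

\subsection*{Previous work}
If $K$ is radially decreasing, balls are minimizers by Riesz's rearrangement inequality \cite{R}. For the fractional kernel see \cite{FFMMM}, and for a recent discussion of general kernels see \cite{BB}. Generalized minimizers, made of possibly infinitely many separate pieces, are constructed for a wide class of perimeters in \cite{NPST}.

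The only proof of Theorem \ref{main} that I know is the original one, which is modelled on \cite{CDNP}. It is a concentration-compactness argument. A minimizing sequence is cut into cubes, and the light cubes are discarded using Riesz's inequality. The heavy cubes are grouped into diverging clusters, and two successive limits produce countably many profiles. A strict superadditivity lemma shows that only one profile survives. Parts (b) and (c) use the Euler--Lagrange conditions, the positivity of the Lagrange multiplier, and the second variation.

\subsection*{What is new}
Section \ref{s2} proves (a) and (b) together in under a page, from weak-$*$ compactness in $L^\infty$ and the intermediate value theorem. It needs no decomposition into cubes or profiles, no Riesz inequality, no strict superadditivity and no Euler--Lagrange equation. The point is that loss of mass does not have to be excluded, because it can be repaired afterwards.

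Section \ref{s3} proves (c) by averaging the second variation. This also fills a gap in \cite{CN}. The test function used there, a difference of indicators of two balls, need not vanish on $\{f=0\}\cup\{f=1\}$, as the second variation inequality requires.

Extending the existence theorem to all kernels satisfying \eqref{int} is posed as an open problem in the introduction of \cite{CN}, and I know of no earlier solution. Our method settles it in Section \ref{s4}.

\begin{theorem}\label{sing}
Let $K\notin L^1(\R^N)$ satisfy \eqref{int}, and let $m>0$. Then $P_K$ has a minimizer in $\mathcal A_m$, and every minimizer is the characteristic function of a bounded set.
\end{theorem}

Section \ref{s5} gives a short proof of the other main result of \cite{CN}, the isoperimetric inequality. Sections \ref{s4} and \ref{s5} are not needed for Theorem \ref{main}. No result of \cite{CN} is used anywhere.

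\subsection*{Borrowed ideas}
Optimizing a ratio by finding one nonzero weak limit of translates goes back to Lieb \cite{L}. Frank and Lieb \cite{FL} applied it to the energy per unit volume in the liquid drop model. That unions of optimizers are optimizers is familiar for Cheeger sets, and applying submodularity to translates is the basis of Hamidoune's isoperimetric method \cite{H}. Compact support is deduced from a lower bound on the potential, as in \cite{CN}.

\section{Proof of Theorem \ref{main}(a) and (b)}\label{s2}

Write
\[
Q(u,v)=\iint u(x)v(y)K(x-y)\,dx\,dy,\qquad Q(u)=Q(u,u).
\]
On $\mathcal A_m$ we have $P_K=m\|K\|_1-Q$, so we must maximize $Q$. Let
\[
\mathcal D=\Bigl\{f:\ 0\le f\le1,\ \int f\le m\Bigr\},\qquad
\lambda=\sup_{f\in\mathcal D\setminus\{0\}}\frac{Q(f)}{\int f}.
\]
Clearly $\lambda\le\|K\|_1$, and testing with an everywhere positive $f$ gives $\lambda>0$. Call $f\in\mathcal D\setminus\{0\}$ \emph{extremal} if $Q(f)=\lambda\int f$.

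\subsection*{Step 1: an extremal exists}
Take $f_n\in\mathcal D\setminus\{0\}$ with $\lambda/2<Q(f_n)/\int f_n\to\lambda$. This ratio is the average of $K*f_n$ with weight $f_n$. So, after translating $f_n$, we have $K*f_n(0)\ge\lambda/2$. Along a subsequence, $f_n$ converges weakly-$*$ in $L^\infty$ to some $f\in\mathcal D$. Since $K\in L^1$, we get $K*f(0)\ge\lambda/2$. Hence $f\neq0$.

For a set $A$ of finite measure and $u\in\mathcal D$ let
\[
Q_A(u)=Q(u)-Q(u\one_{A^c})=\iint_{\{x\in A\text{ or }y\in A\}}u(x)u(y)K(x-y)\,dx\,dy .
\]
As $f_n\one_{A^c}\in\mathcal D$, we have
\[
Q_A(f_n)\ge Q(f_n)-\lambda\int_{A^c}f_n=\lambda\int_Af_n-o(1).
\]
Now $f_n(x)f_n(y)\to f(x)f(y)$ weakly-$*$ in $L^\infty(\R^{2N})$, because products $\phi(x)\psi(y)$ span a dense subspace of $L^1(\R^{2N})$. Also $K(x-y)$ is integrable over $\{x\in A\text{ or }y\in A\}$. Therefore
\begin{equation}\label{key}
Q_A(f)\ge\lambda\int_A f .
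\end{equation}
Since $Q(f)\ge Q_A(f)$, letting $A\uparrow\R^N$ shows that $f$ is extremal.

\subsection*{Step 2: every extremal has compact support}
Every extremal $f$ satisfies \eqref{key}, by the same computation with $f_n=f$. Since $Q_A(f)\le2\int_Af\,(K*f)$ and $A$ is arbitrary, $K*f\ge\lambda/2$ a.e.\ on $\{f>0\}$. But $K*f$ tends to $0$ at infinity, because for every $\phi\in C_c(\R^N)$
\[
K*f(x)\le\|K-\phi\|_1+\|\phi\|_\infty\int_{x-\operatorname{supp}\phi}f .
\]
So $f$ vanishes a.e.\ outside a ball.

\subsection*{Step 3: some extremal has mass $m$}
Let $f$ be extremal and $f_z=f(\cdot-z)$. Put $u=\max(f,f_z)$ and $v=\min(f,f_z)$. The mass $\int u$ is continuous in $z$. It equals $\int f$ at $z=0$ and, by Step 2, it equals $2\int f$ for large $|z|$. Choose $z$ with
\[
\int u=\min\Bigl(2\int f,\ m\Bigr).
\]
Then $u,v\in\mathcal D$. Pairing larger with larger and smaller with smaller can only increase a sum of two products, so
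\begin{equation}\label{lattice}
u+v=f+f_z,\qquad u(x)u(y)+v(x)v(y)\ge f(x)f(y)+f_z(x)f_z(y).
\end{equation}
Hence
\[
Q(u)\ge2Q(f)-Q(v)\ge2\lambda\int f-\lambda\int v=\lambda\int u ,
\]
and $u$ is extremal. Repeating this finitely many times gives an extremal of mass $m$.

Thus $\max_{\mathcal A_m}Q=\lambda m$, which proves (a). Every maximizer is then extremal, so Step 2 proves (b). \qed

\section{Proof of Theorem \ref{main}(c)}\label{s3}

Suppose that $f$ maximizes $Q$ on $\mathcal A_m$ and is not a characteristic function. Then $A=\{\delta<f<1-\delta\}$ has finite positive measure for some $\delta>0$. Let $\xi$ be bounded, zero outside $A$, and of integral $0$. For small $t$ we have $f\pm t\xi\in\mathcal A_m$ and
\[
Q(f+t\xi)+Q(f-t\xi)=2Q(f)+2t^2Q(\xi).
\]
Hence $Q(\xi)\le0$.

Put $u_a=\one_A\,\rho_\eps(\cdot-a)$ and $\theta(a)=\int u_a=\rho_\eps*\one_A(a)\le1$. Take $\xi=\theta(b)u_a-\theta(a)u_b$ to get
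\[
\theta(b)^2Q(u_a)+\theta(a)^2Q(u_b)\le2\,Q\bigl(\theta(a)u_a,\theta(b)u_b\bigr).
\]
Integrate over $a,b\in\R^N$. Since $0\le\int\theta(a)u_a\,da\le\one_A$, this gives
\begin{equation}\label{avg}
\|\theta\|_2^2\int Q(u_a)\,da\le Q(\one_A).
\end{equation}
The function $\gamma(z)=|A\cap(A+z)|$ is continuous, with $\gamma(0)=|A|$ and $\int\gamma=|A|^2$. By Tonelli's theorem,
\[
Q(\one_A)=\int K\gamma,\qquad
\int Q(u_a)\,da=\int K\gamma\,\eta_\eps\ge K_\eps(0)\inf_{B_{2\eps}}\gamma .
\]
Let $M=\limsup_{\eps\to0}K_\eps(0)$. As $\eps\to0$ we have $\|\theta\|_2^2\to|A|$, so \eqref{avg} yields
\[
M\int\gamma\le\int K\gamma<\infty .
\]
On the other hand $K_\eps\to K$ at Lebesgue points, so \eqref{pos} gives $K\le M$ a.e. Hence $K=M$ a.e.\ on $\{\gamma>0\}$, which is an open neighbourhood of $0$. At every $x$ in this neighbourhood, $K_\eps(x)=M=K_\eps(0)$ for small $\eps$. This contradicts \eqref{pos}. \qed

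\section{Non-integrable kernels: proof of Theorem \ref{sing}}\label{s4}

We follow the three steps of Section \ref{s2}, using $P=P_K$ in place of $Q$. For any kernel $J\ge0$,
\begin{equation}\label{psi}
P_J(f)=\int J(z)\psi_f(z)\,dz,\qquad \psi_f(z)=\int f(x)\bigl(1-f(x-z)\bigr)\,dx .
\end{equation}
For $f\in\mathcal D$ the function $\psi_f$ is continuous and even. If $f$ is the indicator of a ball, then $\psi_f(z)\le C\min(|z|,1)$. So balls have finite $K$-perimeter by \eqref{int}, and
\[
h=\inf_{f\in\mathcal D\setminus\{0\}}\frac{P(f)}{\int f}<\infty .
\]
Now call $f\in\mathcal D\setminus\{0\}$ extremal if $P(f)=h\int f$. The kernel $k=\min(K,T)$ is integrable by \eqref{int}. Since $K\notin L^1$, we can fix $T$ so large that $\|k\|_1>h$.

\subsection*{Step 1: an extremal exists}
Take $f_n\in\mathcal D\setminus\{0\}$ with $P(f_n)/\int f_n\to h$. We have
\[
P(f_n)\ge P_k(f_n)=\int f_n\,(\|k\|_1-k*f_n).
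\]
So, after translations, $k*f_n(0)\ge\|k\|_1-h-o(1)$. As before, a subsequence converges weakly-$*$ to some $f\in\mathcal D\setminus\{0\}$.

Let $C_R(u)=Q(u\one_{B_R},u\one_{B_R^c})$. Expanding the integrands gives
\[
P(u\one_{B_R})+P(u\one_{B_R^c})=P(u)+2C_R(u).
\]
Since $P(f_n\one_{B_R^c})\ge h\int_{B_R^c}f_n$, it follows that
\[
P(f_n\one_{B_R})\le h\int_{B_R}f_n+2C_R(f_n)+o(1).
\]
Here $C_R(f_n)\to C_R(f)$, because $K(x-y)$ is integrable over $B_R\times B_R^c$. Moreover $P$ is sequentially weakly-$*$ lower semicontinuous on $\mathcal D$, because $K(x-y)$ is an increasing limit of nonnegative functions in $L^1(\R^{2N})$. Hence
\begin{equation}\label{cut}
P(f\one_{B_R})\le h\int_{B_R}f+2C_R(f).
\end{equation}
The radii $R$ with $|x|<R\le|y|$ form an interval of length at most $|x-y|$. By \eqref{int} and dominated convergence,
\[
\frac1L\int_L^{2L}C_R(f)\,dR\le m\int K(z)\min\bigl(|z|/L,1\bigr)\,dz\longrightarrow0\qquad(L\to\infty).
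\]
So $C_R(f)\to0$ along some sequence $R\to\infty$. By \eqref{cut} and Fatou's lemma, $f$ is extremal.

\subsection*{Step 2: every extremal is the indicator of a bounded set}
Let $f$ be extremal. By \eqref{int}, $K$ is not integrable on any neighbourhood of $0$. Since $P(f)<\infty$, formula \eqref{psi} forces $\psi_f(0)=\int f(1-f)=0$. Thus $f=\one_E$ for some set $E$.

Let $H$ be a half-space and $F=E\cap H$. We claim that $\Per_J(F)\le\Per_J(E)$ for every kernel $J\ge0$; for the fractional kernel this is well known (see \cite{FFMMM}). By \eqref{psi} it suffices to show $\psi_{\one_F}(z)\le\psi_{\one_E}(z)$. Both sides are even in $z$, so we may assume $H-z\subset H$. Then $x\in F$ and $x-z\notin F$ imply $x\in E$ and $x-z\notin E$, which proves the claim.

Using extremality, and then the claim with $J=K-k$, we get
\[
h|E\setminus H|\ge\Per_K(E)-\Per_K(F)\ge\Per_k(E)-\Per_k(F)\ge\int_{E\setminus H}\bigl(\|k\|_1-2\,k*\one_E\bigr).
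\]
Since $k*\one_E\to0$ at infinity, the last integrand exceeds $h$ outside some ball $B_R$. So $|E\setminus H|=0$ whenever $H\supset B_R$. Hence $E\subset[-R,R]^N$ up to a null set.

\subsection*{Step 3: some extremal has mass $m$}
Given an extremal $f$, choose $u$ and $v$ as in Step 3 of Section \ref{s2}. By \eqref{lattice}, $P(u)+P(v)\le2P(f)$. Therefore
\[
P(u)\le2h\int f-h\int v=h\int u,
\]
and $u$ is an extremal of mass $\min(2\int f,m)$. Finitely many repetitions give mass $m$. Thus $\min_{\mathcal A_m}P=hm$, every minimizer is extremal, and Step 2 applies to it. \qed

\section{The isoperimetric inequality}\label{s5}

Let $^\star$ denote symmetric decreasing rearrangement. Let $g(t)$ be the $K^\star$-perimeter of a ball of volume $t$, and put $g(\infty)=\infty$. The following is the inequality of \cite[Proposition 3.1, Corollary 3.4]{CN}.

\begin{theorem}
\textup{(a)} If $|E|<\infty$, then $\Per_K(E)\ge g(|E|)$.

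\textup{(b)} If $N\ge2$ and $K\ge\mu\one_{B_r}$ for some $\mu,r>0$, then every measurable $E$ satisfies
\[
\Per_K(E)\ge\min\bigl(g(|E|),g(|E^c|)\bigr).
\]
\end{theorem}

The restriction $N\ge2$ is not stated in \cite{CN}, but it is necessary. For $K=\one_{(-1,1)}$ a half-line has perimeter $1/2$, while the right-hand side is infinite. The proof of (a) is the one in \cite{CN}. In (b), one mollification replaces their three-case analysis on cubes.

\begin{proof}
(a) Riesz's inequality \cite{R}, \cite[Theorem 3.7]{LL} states that $\iint u(x)v(x-y)w(y)\,dx\,dy$ does not decrease when $u,v,w$ are replaced by $u^\star,v^\star,w^\star$. It holds for nonnegative functions whose positive superlevel sets have finite measure. Apply it with $u=w=\one_E$ and $v=k=\min(K,T)\in L^1$:
\[
\Per_K(E)\ge\Per_k(E)=|E|\,\|k\|_1-\int_E\int_Ek(x-y)\,dx\,dy\ge\Per_{k^\star}(E^\star).
\]
Since $k^\star=\min(K^\star,T)$, letting $T\to\infty$ proves (a).

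(b) We may assume $\Per_K(E)<\infty$. By (a) and $\Per_K(E)=\Per_K(E^c)$, it suffices to show that $E$ or $E^c$ has finite measure. Let $u=\rho_{r/2}*\one_E$. Then
\[
\int u(1-u)=\int_E\int_{E^c}\eta_{r/2}(x-y)\,dx\,dy\le\frac{\Per_K(E)}{\mu|B_{r/2}|}<\infty .
\]
As $u$ is uniformly continuous, $u(1-u)\to0$ at infinity. So $u\ne1/2$ outside some ball $B_R$. The complement of $B_R$ is connected, so after exchanging $E$ and $E^c$ if necessary, $u<1/2$ there. Hence
\[
|E|=\int u\le|B_R|+2\int u(1-u)<\infty.\qedhere
\]
\end{proof}

\end{document}
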